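# A convergent method for reactive constant pH simulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a reactive Monte Carlo method in which the simulation cell is coupled to the reservoir of acid and salt through a capacitor. The charge on the capacitor gives the Donnan potential, so each run contributes to both the semi-grand canonical and the canonical titration curve. The method obeys detailed balance exactly and needs neither a feedback loop nor a Bethe potential. For the primitive model at any valence, electrostatic coupling and pH, we prove that, away from phase coexistence, the computed potential converges to the potential drop across an explicit semi-permeable membrane. The degree of ionization converges to that of a closed, neutral suspension. The fixed potential ensemble underlying existing Donnan simulations lacks this property. For trivalent ions in water at millimolar activity, it either misplaces the potential by more than $k_BT/q$ or fills a large cell with more than 2.5 M of ions.

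---

The charge of colloids, proteins and weak polyelectrolytes is set by protonation equilibria, which are commonly studied with constant pH (cpH) simulations [1]. With explicit ions, the cell is usually kept neutral by pairing each titration move with the insertion or deletion of an ion [2,3]. Such a simulation describes a suspension separated by a membrane from a reservoir at a prescribed $\mathrm{pH}_{gc}$. Levin and Bakhshandeh [4] showed that an isolated suspension in the same protonation state can have a very different pH,

$$\mathrm{pH}_c=\mathrm{pH}_{gc}+\frac{\beta q\varphi_D}{\ln 10},\tag{1}$$

where $q$ is the proton charge, $\beta=1/k_BT$, and $\varphi_D$ is the Donnan potential. They obtained $\varphi_D$ by exchanging ions one at a time and adjusting an applied potential until the cell was neutral on average. Related single-ion schemes appear in Refs. [5,6]. The feedback method has recently been extended to the individual activities of 2:1 and 3:1 salts [7]. One can also measure $\mathrm{pH}_c$ in a separate canonical simulation by surface Widom insertion [8].

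To our knowledge, none of these methods has been proved to give the potential drop across a real membrane. For the feedback methods there are two obstacles. First, the instantaneous Bethe potential in the acceptance rules of Refs. [4,7] is not compatible with detailed balance, even when the feedback is frozen (Appendix E). This defect is of order $\lambda_B/L$, where $\lambda_B$ is the Bjerrum length and $L$ is the side of the cell. The second obstacle persists in large cells. At a fixed applied potential, the Ewald background neutralizes any excess of ions, however large, and multivalent ions can condense onto it.

In this Communication we remove both obstacles and prove that the resulting method converges. The device is a harmonic restraint on the net charge. Reading a conjugate force from a restraint is an old idea, used in the Gaussian ensemble [9] and in variance-constrained simulations of alloys [10]. What we add is its use for the Donnan potential, the range of restraints for which the answer is exact in the thermodynamic limit, and the proof. Earlier rigorous work on Coulomb systems treats the free energy [11], charge-symmetric gases [12], weak coupling [13], or the one-component plasma [14]. Our argument needs no symmetry and no small parameter.

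We use the primitive model with dielectric constant $\epsilon$ and finitely many species. A particle $y$ has a center and an internal state taken from a compact set. It carries a distribution $m_y$ of point charges, whose total $q_y$ is an integer multiple of $q$. Its statistical weight $\nu(dy)$ is as follows.

- An ion of type $i$ has weight $a_i\,d^3r$ in the accessible region, where $a_i$ is its activity in the reservoir.
- An immobile acid group, when deprotonated, is a particle of charge $-q$ and weight $10^{\mathrm{pH}_{gc}-\mathrm{pK}_a}$. When protonated it is absent.
- A mobile macroion of bounded size is one particle, whose internal state is its orientation, conformation and protonation pattern. Its weight includes its internal Boltzmann factor and an activity that sets its volume fraction.

We write $\chi(y,X)=1$ if $y$ overlaps no particle of the configuration $X$, and $\chi=0$ otherwise. Space is divided into cubic blocks of side $\ell$, with $L$ a multiple of $\ell$. We assume:

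(a) The weights are $\ell$-periodic and finite in each block. A block holds a bounded number of particles, and charges on different particles stay at least a distance $\sigma>0$ apart.

(b) An emptied block has a region of volume $v_0>0$ that can receive a monovalent cation or a monovalent anion, whatever occupies the other blocks.

(c) The set of $y$ in exact hard-core contact with a given particle has zero weight.

These conditions hold for mobile hard particles once $\ell$ is large enough. They also hold for the colloidal lattice of Ref. [4], with the colloids at the corners of the blocks.

Let $Q$ be the net charge in a periodic cell of volume $V=L^3$, and let $E$ be the tinfoil Ewald energy with a neutralizing background. We sample with the energy

$$H=E+\psi_0Q+\frac{Q^2}{2C},\tag{2}$$

where the capacitance $C$ and the offset $\psi_0$ are constants. One may take $\psi_0=0$. The quantity to be recorded is

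$$\Psi=\psi_0+\frac{Q}{C}.\tag{3}$$

A move that changes the charge by $\Delta Q$ has $\Delta H=\Delta E+\Delta Q\,(\Psi+\Delta Q/2C)$. Insertion, deletion, protonation and deprotonation are accepted with probability $\min(1,R)$, where

$$\begin{aligned}
R_{add}&=\frac{a_iV}{N_i+1}\,e^{-\beta\Delta H}, & R_{rem}&=\frac{N_i}{a_iV}\,e^{-\beta\Delta H},\\
R_p&=10^{\mathrm{pK}_a-\mathrm{pH}_{gc}}e^{-\beta\Delta H}, & R_d&=10^{\mathrm{pH}_{gc}-\mathrm{pK}_a}e^{-\beta\Delta H}.
\end{aligned}\tag{4}$$

These are Metropolis rules for one fixed energy, so detailed balance is exact. At any $L$, the samples with $Q=0$ follow exactly the neutral cpH ensemble.

Equation (2) amounts to replacing the zero-mean Ewald potential $G$ by $w=G+1/C$. The electrostatic potential is then

$$\Phi(\mathbf r)=\psi_0+\sum_jq_j\,w(\mathbf r-\mathbf r_j),\tag{5}$$

and its volume average is $\Psi$. We require

$$C\to\infty,\qquad C/V\to0\qquad\text{as }L\to\infty.\tag{6}$$

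The first condition makes $w$ tend to the Coulomb potential. The second will make the background density vanish. At short distance $G=1/\epsilon r-\xi/\epsilon L+O(r^2/\epsilon V)$, with $\xi=2.837297$ [15]. A natural choice is therefore $C=\epsilon L/\xi$, which cancels the constant (compare Ref. [16]).

To say what the simulation should converge to, we need a description of the infinite suspension that does not refer to Ewald sums. We call a *bulk state* a joint probability distribution of an infinite configuration $X$ and a potential $\Phi$ with three properties:

- It is invariant under translations by whole blocks, and $\Phi$ has finite mean square over a block.
- The potential obeys $\epsilon\nabla^2\Phi=-4\pi\sum_{y\in X}m_y$, with no background.
- Each species is in equilibrium with the reservoir. That is, for every $f\ge0$,

$$\Big\langle\sum_{y\in X}f(y,X\setminus y,\Phi-\Phi_y)\Big\rangle=\Big\langle\int\nu(dy)\,\chi(y,X)\,e^{-\beta\int\Phi\,dm_y}f(y,X,\Phi)\Big\rangle,\tag{7}$$

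where $\Phi_y$ is the bare Coulomb potential of $y$.

Equation (7) is the Georgii–Nguyen–Zessin form [17] of Widom's insertion identity [18], with the potential kept as a variable. Let $\varphi$ be the block average of $\langle\Phi\rangle$ in a bulk state. We say that the system is in a *single phase* if all its bulk states have the same $\varphi$ and the same number densities.

Multiplying every weight by $e^{\beta q_yt}$ shifts all potentials by $t$. We fix this freedom so that $\varphi=0$ in the reservoir, and then $\varphi_D=\varphi$. For hydronium ions, Eq. (7) gives

$$\frac{\rho_{\mathrm H}(\mathbf r)}{\langle\chi\,e^{-\beta q[\Phi(\mathbf r)-\varphi_D]}\rangle}=a_{\mathrm H}\,e^{-\beta q\varphi_D}.\tag{8}$$

The left side is the hydronium activity referred to the mean potential of the suspension itself. Taking it as the definition of $\mathrm{pH}_c$, we recover Eq. (1) exactly.

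Our physical reference is an *explicit membrane system*. This is a grand canonical container of size $2L\times L\times L$, with bare Coulomb forces, no periodicity and no background. Only one half contains macroions. Next to the membrane and the walls, the weights may be anything that respects the bounds in (a) and (b). The membrane potential is the difference between the averages of $\langle\Phi\rangle$ over the two halves.

**Theorem.** *Assume (a)–(c) and Eq. (6), and fix any temperature, activities and $\psi_0$.*

*(i) Both $V^{-1}\int\langle\Phi^2\rangle\,d^3r$ and $\langle\Psi^2\rangle$ remain bounded as $L\to\infty$. In particular $Q/V\to0$ in mean square.*

*(ii) Every sequence $L\to\infty$ has a subsequence along which the simulated system converges to a bulk state. Along it, $\langle\Psi\rangle$ and the number densities converge to those of that state. If $\varphi_-$ and $\varphi_+$ are the infimum and supremum of $\varphi$ over bulk states, then for every $\delta>0$*

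$$\mathrm{Prob}\big(\Psi\notin[\varphi_--\delta,\ \varphi_++\delta]\big)\le\exp\!\big[-\tfrac12\beta C\delta^2+o(C)\big].\tag{9}$$

*(iii) If the suspension and the reservoir are each in a single phase, then $\langle\Psi\rangle\to\varphi_D$. The membrane potential of the explicit system converges to the same value.*

*(iv) If the suspension is in a single phase, the number densities, and hence the degree of ionization, have the same limit in the neutral cpH ensemble. They also have this limit in a closed neutral cell whose composition is drawn from that ensemble, apart from compositions of total probability exponentially small in $V$.*

The proof is in Appendices A–C. Its main step is (i). A block at a high potential attracts charge of the opposite sign, while Poisson's equation requires charge and potential to be positively correlated overall. The two facts are compatible only if the potential stays bounded.

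By Eq. (9), even one configuration of a large cell determines $\varphi_D$. No hydronium ion needs to be present, so high pH causes no special difficulty. If the single-ion activities are not already normalized, a run without macroions supplies the constant to subtract from $\langle\Psi\rangle$.

In a small cell $\langle\Psi\rangle$ retains some dependence on the offset. This can be measured in the same run, since

$$\frac{\partial\langle\Psi\rangle}{\partial\psi_0}=1-\frac{\beta\,\mathrm{Var}(Q)}{C}.\tag{10}$$

One may also reweight the histogram of $Q$ to find the offset at which $\langle Q\rangle=0$. In a single phase this offset converges to $\varphi_D$ as well, because $\langle Q\rangle$ is strictly decreasing in $\psi_0$ and $\langle Q\rangle/C\to\varphi_D-\psi_0$ for every $\psi_0$.

As an example of why the capacitor is needed, we now remove it. Setting $C=\infty$ gives the ensemble at a fixed applied potential $\psi$. This is the ensemble that a feedback method aims to sample, once the Bethe potential is replaced by its mean. Consider a pure electrolyte of ions of diameter $\sigma$, with cations of valence $z$ and anions of valence at most $z$. Put $\Gamma=z^2\lambda_B/\sigma$ and $A=\sum_ia_ie^{-\beta q_i\psi}$. Appendix D shows that the mean ion density $n$ obeys

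$$n\sigma^3\Big[2\Gamma+1+\ln\frac An\Big]\ge0.929\,\big[\ln(a_+\sigma^3)-z\beta q\psi+1.402\,\Gamma-6.34\big]-o(1)\tag{11}$$

as $L\to\infty$, whenever the bracket on the right is positive.

Take $\sigma=4$ Å and $\lambda_B=7.2$ Å as in Ref. [4], and $z=3$. Then $\Gamma=16.2$ and $\sigma^{-3}=25.9$ M. Let $a_+=1$ mM and $a_-\le20$ mM, as is typical of a few millimolar 3:1 salt. If the cell holds the reservoir solution itself, the correct potential is zero. For $|\beta q\psi|\le1$, however, the bracket on the right of Eq. (11) exceeds 3.2 and $A\le55$ mM, which forces $n>2.5$ M. The ensemble therefore gives either a potential wrong by more than 0.43 pH units or a molar solution in place of a millimolar one.

For a symmetric salt with $\Gamma\ge22$ and $a_\pm\sigma^3=e^{-\Gamma}$, the failure can be shown without any knowledge of the true solution. There $\langle Q\rangle=0$, but the cell is macroscopically charged with probability tending to one (Appendix D). Part (i) of the theorem excludes this when $C$ obeys Eq. (6).

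A feedback run started from a dilute configuration may stay dilute for a very long time. Equation (11) thus does not show that the 3:1 data of Ref. [7] are wrong. It shows that, in a large cell, the dilute state is at best metastable in the fixed potential ensemble.

We have shown that one extra term in the Ewald energy turns a reactive grand canonical simulation into a convergent method for the Donnan potential and for both titration curves. The theorem gives no rate for the finite-size bias and no mixing time. It also does not decide which parameters lie in a single phase. Without that property, Eq. (9) confines the result to the range spanned by the coexisting states. All results here are analytical, and no simulations are reported.

Since the potential varies inside a suspension, $\mathrm{pH}_c$ depends on where it is read. We have used the volume average. The Donnan potential of Ref. [4] is instead the average over the faces of the cell (Appendix E). It is obtained in the same run by recording $\Psi-\phi_B$, where $\phi_B$ is the Bethe potential.

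## Appendix A: Bound on the electrostatic potential

We work in fixed units. The letter $K$ denotes positive constants that depend on the model and on a bound for $|\psi_0|$, but not on $L$. The symbol $O(x)$ means a quantity bounded by $Kx$. Let $M=V/\ell^3$ be the number of blocks and $\rho=\sum_ym_y$. By (a), $|Q|\le KV$.

Let $\eta$ be a smooth radial probability density supported in $r\le\sigma/4$, and put $\zeta=\eta*\eta$. Define

$$u=\Phi*\zeta,\qquad k_L=w*\zeta,\qquad k=(1/\epsilon r)*\zeta .$$

In a neighborhood of the central cell, $w=1/\epsilon r+D_L$. Here $D_L(\mathbf r)=1/C+D(\mathbf r/L)/L$, with $D$ smooth and $\nabla^2D_L=4\pi/\epsilon V$. Hence $k_L$ and $\nabla k_L$ are bounded uniformly in $L$, and $k_L\to k$ uniformly on bounded sets. The mean value property gives

$$\Phi=u+(1/\epsilon r-k)*\rho-\gamma Q/V,\qquad\gamma=\frac{2\pi}{3\epsilon}\int r^2\zeta\,d^3r,\tag{A1}$$

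where $1/\epsilon r-k$ vanishes for $r>\sigma/2$. Adding a particle $y$ without overlap therefore changes the energy by

$$\Delta H=\int u\,dm_y-\gamma q_yQ/V+s_L(y),\tag{A2}$$

where $s_L=\frac12\iint D_L\,dm_y\,dm_y\to0$ uniformly in $y$.

Poisson's equation reads $\rho=-(\epsilon/4\pi)\nabla^2\Phi+Q/V$. Integrating by parts,

$$\int u\rho=\mathcal E+Q\Psi,\qquad\mathcal E=\frac{\epsilon}{4\pi}\int|\nabla(\Phi*\eta)|^2\ge0.\tag{A3}$$

By Eq. (A1), $2H=\int u\rho+\psi_0Q+O(V)$, so $H\ge Q^2/2C-KV$. The partition function is at least 1, and the total weight without the Boltzmann factor is at most $e^{KV}$. Since $C/V\to0$, for fixed $\delta>0$ and large $L$,

$$\mathrm{Prob}(|Q|>\delta V)\le e^{KV-\beta\delta^2V^2/2C}\le e^{-M}.\tag{A4}$$

*One block.* Let $Y$ be the set of particles centered in a block $\Delta$, and let $Q_\Delta$ be their charge. Let $\Delta^+$ be a concentric cube of fixed size that contains $\Delta$ and every point within $\sigma$ of any charge such particles can carry. Let $u^o$ be the smoothed potential with $Y$ removed, and define

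$$v=u^o(\text{center of }\Delta),\qquad g=1+\sup_{\Delta^+}|\nabla u^o|.$$

Neither depends on $Y$. On $\Delta^+$, both $u$ and $u^o$ equal $v+O(g)$. By Eq. (A2), the energy of adding $Y$ is $H_Y=vQ_\Delta+O(g)$.

Now fix all the other particles, and let $Z_\Delta$ and $\langle\cdot\rangle_\Delta$ be the partition function and the average over $Y$. Keep only the configurations with a single monovalent ion, of sign opposite to $v$, in the region given by (b). This gives $\ln Z_\Delta\ge\beta q|v|-Kg$. We also have $\langle e^{\beta H_Y}\rangle_\Delta\le e^{\nu(\Delta)}/Z_\Delta$. Jensen's inequality then yields

$$v\,\langle Q_\Delta\rangle_\Delta\le-q|v|+Kg.\tag{A5}$$

*The field.* Splitting $\rho$ among the blocks gives $\int u\rho=\sum_\Delta[vQ_\Delta+O(g)]$. Moreover $Q\Psi\ge-C\psi_0^2/4\ge-KM$. Since $g\ge1$, Eqs. (A3) and (A5) imply

$$\langle\mathcal E\rangle\le K\sum_\Delta\langle g\rangle .$$

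On the other hand, $\nabla u=\eta*\nabla(\Phi*\eta)$ and $|\nabla u-\nabla u^o|\le K$. The Cauchy–Schwarz inequality and the bounded overlap of the enlarged blocks give $\sum_\Delta g^2\le K(M+\mathcal E)$. Thus $S=\sum_\Delta\langle g^2\rangle$, which is finite, satisfies $S\le KM+K\sqrt{MS}$. Hence

$$\sum_\Delta\langle g^2\rangle\le KM.\tag{A6}$$

*The potential.* Multiply the smoothed Poisson equation by $F(u)=u|u|$ and integrate:

$$\int F(u)\,(\rho*\zeta)=\frac{\epsilon}{2\pi}\int|u|\,|\nabla u|^2+\frac QV\int F(u)\ \ge\ -\frac{|Q|}V\int u^2.$$

On $\Delta^+$ we have $F(u)=v|v|+O(g|v|+g^2)$. The left side is therefore $\sum_\Delta[\,|v|\,vQ_\Delta+O(g|v|+g^2)]$. Because $|v|$ does not depend on $Y$, we may apply Eq. (A5) to each term, and obtain

$$q\sum_\Delta\langle v^2\rangle\le K\sum_\Delta\langle g|v|+g^2\rangle+\Big\langle\frac{|Q|}V\int u^2\Big\rangle.\tag{A7}$$

Choose $\delta=q/4\ell^3$ and note that $\int u^2\le\sum_\Delta(2\ell^3v^2+Kg^2)$. The configurations with $|Q|\le\delta V$ contribute at most $\sum_\Delta\langle qv^2/2+Kg^2\rangle$ to the last term of Eq. (A7). Since $|u|\le KV$ always, Eq. (A4) shows that the rest contribute at most $KV^3e^{-M}$.

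Using $Kg|v|\le qv^2/4+K^2g^2/q$ and Eq. (A6), we find $\sum_\Delta\langle v^2\rangle\le KM$. Therefore

$$\sum_\Delta\Big\langle\sup_{\Delta^+}\big(u^2+|\nabla u|^2\big)\Big\rangle\le KM.\tag{A8}$$

By Eq. (A1), the square of $\Phi-u$ has a bounded integral over each block. Also $\Psi^2\le V^{-1}\int\Phi^2$. This proves (i).

For the explicit membrane system, put $w=1/\epsilon r$ and $\psi_0=0$, and integrate over all space. The surface terms at infinity vanish, and the terms containing $Q/V$ and $Q\Psi$ are absent. The same steps give Eq. (A8).

## Appendix B: Thermodynamic limit

Let $P_L$ be the distribution of $(X,u)$, extended periodically. It is invariant under translations by blocks. The allowed configurations form a compact set under local convergence. By Eq. (A8) and the Arzelà–Ascoli theorem, $u$ is tight under uniform convergence on bounded sets. Prokhorov's theorem [19] then gives a subsequence with a weak limit $P$.

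The limit is invariant and inherits the mean square bound. Since $Q/V\to0$, it satisfies $\epsilon\nabla^2u=-4\pi\rho*\zeta$. In the limit we define $\Phi=u+(1/\epsilon r-k)*\rho$, which obeys Poisson's equation without a background.

To verify Eq. (7), take $f(y,X,u)$ bounded, continuous, and dependent only on a bounded region. Let it vanish unless $y$ and $\int u\,dm_y$ lie in bounded sets. Singling out one particle in the grand canonical sum and using Eq. (A2), we have exactly, for large $L$,

$$\Big\langle\sum_{y\in X}f(y,X\setminus y,u-k_L*m_y)\Big\rangle=\Big\langle\int\nu(dy)\,\chi\,e^{-\beta\int u\,dm_y}\,e^{\beta\gamma q_yQ/V-\beta s_L}f(y,X,u)\Big\rangle.\tag{B1}$$

The sum on the left is uniformly bounded. It converges whenever $(X,u)$ converges, because $k_L\to k$. On the right, the second exponential is bounded and tends to 1 in probability. Without that factor, the integral is a bounded function of $(X,u)$, continuous by (c) and dominated convergence.

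We may thus pass to the limit on both sides. These test functions determine the measures on the two sides, so the identity extends to all $f\ge0$. When $\chi=1$, we have $\Phi=u$ at the charges of $y$. The limit of Eq. (B1) is therefore Eq. (7), and $P$ is a bulk state.

By translation invariance, $\langle\Psi\rangle$ is the mean of the average of $u$ over one block. This average is uniformly integrable by Eq. (A8), so its mean converges to the $\varphi$ of $P$. The number densities are means of bounded continuous local functions, and they converge too. In particular, for every offset, all limit points of $\langle\Psi\rangle$ lie in $[\varphi_-,\varphi_+]$.

For Eq. (9), indicate the offset by a subscript. Then

$$\ln\langle e^{\beta\delta Q}\rangle_{\psi_0}=\beta\int_0^\delta\langle Q\rangle_{\psi_0-s}\,ds=\beta C\int_0^\delta\big[\langle\Psi\rangle_{\psi_0-s}-\psi_0+s\big]\,ds.$$

The integrand is uniformly bounded by (i). By Fatou's lemma, the right side is at most $\beta C[\delta(\varphi_+-\psi_0)+\delta^2/2+o(1)]$. Markov's inequality for the event $Q>C(\varphi_+-\psi_0+\delta)$ gives the upper tail in Eq. (9). The lower tail follows in the same way. This proves (ii).

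For the explicit membrane system, view $(X,u)$ from a block chosen at random in one half, among those farther than $\sqrt{L\ell}$ from the boundary of that half. Equation (A8) again gives tightness. Shifting this set of blocks by one step changes a vanishing fraction of it, so every limit is invariant. Equation (B1) holds with $k_L=k$ and without the second exponential. Every limit is thus a bulk state of that half.

The integral of $\Phi$ over the half differs from the integral of $u$ over the chosen blocks only by terms from a boundary layer of volume $o(V)$. By Eq. (A8) and the Cauchy–Schwarz inequality, their mean is $o(V)$. In a single phase, the mean potential of each half therefore converges to the $\varphi$ of that half. Together with (ii), this proves (iii).

## Appendix C: Neutral and closed cells

Let $N$ count the ions of one type, the macroions, or the deprotonated groups. Let $\bar n$ be the corresponding density in the single phase.

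Multiply the weight of each configuration by $e^{tN}$. Appendices A and B are unchanged if $t=t_L\to0$, so $\langle N\rangle_{t_L}/V\to\bar n$ along every such sequence. For each $\delta>0$ there is consequently a $t>0$ with $\langle N\rangle_t\le(\bar n+\delta/2)V$ for all large $L$.

Convexity gives $\ln\langle e^{tN}\rangle\le t\langle N\rangle_t$. Applying Markov's inequality, and repeating the argument with $t<0$, we find

$$\mathrm{Prob}(|N/V-\bar n|>\delta)\le e^{-cV}\tag{C1}$$

for some $c=c(\delta)>0$ and all large $L$.

The neutral ensemble is ours conditioned on $Q=0$, whatever the value of $C$. We may therefore choose $C=\sqrt L$. By (i), $|Q|\le KC$ with probability at least $1/2$. Let $bq$ be the largest absolute charge of a particle, and fix $b$ blocks. Neutralize each such configuration in three steps:

1. Empty the $b$ blocks.
2. Delete particles whose charge has the sign of $Q$ until $|Q|<bq$. Call the result $X'$.
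3. Restore neutrality by placing at most one monovalent ion in each emptied block.

At most $KC$ particles are deleted. Since $|G*\zeta|\le K/(\sigma+r)$ in the central cell, $|u|\le KL^2$ throughout. By Eq. (A2), each deletion or insertion changes $H$ by at most $KL^2$.

The configurations that lead to a given $X'$ thus have total weight at most $(KV)^{KC}e^{KCL^2}$ times that of $X'$. By (b), the neutral completions of $X'$ have weight at least $e^{-KL^2}$ times that of $X'$. Distinct $X'$ have distinct completions. It follows that

$$\mathrm{Prob}(Q=0)\ge e^{-KCL^2}=e^{-o(V)}.$$

Equation (C1) therefore holds in the neutral ensemble with $c$ replaced by $c/2$.

Finally, condition on the numbers of macroions, of each salt ion, and of bound plus free protons. This gives exactly the closed reactive ensemble. By Markov's inequality, the compositions for which the deviation in Eq. (C1) has conditional probability above $e^{-cV/4}$ have total probability at most $e^{-cV/4}$. This proves (iv).

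## Appendix D: Multivalent ions at a fixed potential

Let $\Xi$ be the partition function with energy $E+\psi Q$. For a lower bound, keep only configurations of $N$ cations, each within $(d-\sigma)/2$ of its own site on a face-centered cubic lattice of nearest neighbor distance $d$. These ions cannot overlap. Choose $d$ commensurate with the cell, with $d\to1.15\,\sigma$.

In this limit the density is $\rho_f=\sqrt2/d^3=0.92987\,\sigma^{-3}$. The free volume of an ion is $v_f=\pi(d-\sigma)^3/6$, so $\ln(v_f/\sigma^3)=-6.3384$. The energy of the perfect lattice with its background is $-0.895874\,z^2q^2/\epsilon r_s$ per ion, where $r_s=(3/4\pi\rho_f)^{1/3}$ [20]. This equals $-1.40956\,\Gamma k_BT$.

Away from the origin, $\nabla^2G=4\pi/\epsilon V$. Averaging over independent uniform displacements therefore raises each pair potential by exactly $4\pi\langle r^2\rangle/3\epsilon V$, with $\langle r^2\rangle=\frac35(0.075\,\sigma)^2$. This adds at most $0.00658\,\Gamma k_BT$ per ion. Jensen's inequality gives

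$$\frac{\sigma^3\ln\Xi}{V}\ge0.929\,\big[\ln(a_+\sigma^3)-z\beta q\psi+1.402\,\Gamma-6.34\big]-o(1)\tag{D1}$$

whenever the bracket is positive.

For an upper bound, we follow Onsager [21] and spread each charge over the surface of its ion. The Ewald energy of the smeared charges is nonnegative, so

$$E\ge-\sum_j\frac{q_j^2}{\epsilon\sigma}-\frac{\pi\sigma^2Q^2}{6\epsilon V}.\tag{D2}$$

With $N$ now the total number of ions, $|Q|\le zqN$ and $\pi\sigma^3N/6\le V$. Hence $\beta E\ge-2\Gamma N$. For any $t$, Jensen's inequality gives

$$\ln\Xi\le t\langle N\rangle+\ln\big(\Xi\,\langle e^{-tN}\rangle\big)\le tnV+VAe^{2\Gamma-t}.$$

Choosing $t=2\Gamma+\ln(A/n)$ and combining with Eq. (D1) gives Eq. (11).

For the symmetric salt, $\langle Q\rangle=0$ requires $\psi=0$, by symmetry and strict monotonicity. With $a_\pm\sigma^3=e^{-\Gamma}$, Eq. (D2) bounds the weight of the configurations with $|Q|\le\delta V$ by $\exp\{[2+O(\delta^2)]V/\sigma^3\}$. For $\Gamma\ge22$, Eq. (D1) gives $\Xi\ge\exp(2.3\,V/\sigma^3)$ in large cells. For small $\delta$, the nearly neutral configurations thus have exponentially small probability.

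These conclusions still hold with the dipole energy $2\pi\mathbf M^2/3\epsilon V$ of Ref. [4]. That term is nonnegative, so the upper bounds remain valid. For a lattice centered in the cell its mean is $O(1)$, so Eq. (D1) also remains valid.

## Appendix E: The Bethe potential

The Bethe potential of Ref. [4] is

$$\phi_B=-\frac{2\pi}{3\epsilon V}\sum_jq_jr_j^2+\frac{\pi Q}{6\epsilon L}.$$

In an exchange move it is evaluated on the other particles, as specified in Ref. [7]. Freeze the feedback and consider a cycle of four moves: insert ion $i$, displace ion $j$ from $\mathbf r$ to $\mathbf r'$, delete $i$, and return $j$. The energy differences and the activity factors cancel. The ratio of the forward to the backward probability of the cycle is

$$\exp\Big[\frac{2\pi\beta q_iq_j}{3\epsilon V}\,(r^2-r'^2)\Big].$$

If the dipole energy is used only in exchange moves, as in Ref. [7], the same expression holds with $\mathbf r$ and $\mathbf r'$ measured from ion $i$. In either case the ratio generally differs from 1. By Kolmogorov's criterion [22], no distribution satisfies detailed balance.

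The meaning of $\phi_B$ follows from Green's identity; for the dependence of the mean potential on the boundary, see Ref. [23]. Write $\phi_E=\Phi-\Psi$, which is periodic with zero mean. Poisson's equation gives

$$\phi_B=\frac1{6V}\int r^2\nabla^2\phi_E\,d^3r=\frac1{6V}\oint\big(r^2\partial_n\phi_E-\phi_E\,\partial_nr^2\big)\,dS=-\frac1{6L^2}\oint\phi_E\,dS.$$

In the last step, the first surface term cancels between opposite faces, and $\partial_nr^2=L$. Thus $\Psi-\phi_B$ is the average of $\Phi$ over the faces of the cell. In Ref. [4] the mean potential of the cell is the sum of the Donnan and Bethe potentials, so this face average is the Donnan potential defined there.

## References

1. J. Landsgesell *et al.*, Soft Matter **15**, 1155 (2019).
2. C. Labbez and B. Jönsson, *A new Monte Carlo method for the titration of molecules and minerals* (Springer, 2006), pp. 66–72.
3. J. Landsgesell, P. Hebbeker, O. Rud, R. Lunkad, P. Košovan, and C. Holm, Macromolecules **53**, 3007 (2020).
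4. Y. Levin and A. Bakhshandeh, "A new method for reactive constant pH simulations," arXiv:2305.10521 (2023).
5. S. A. Barr and A. Z. Panagiotopoulos, Phys. Rev. E **86**, 016703 (2012).
6. D. Boda and D. Gillespie, "Distribution of ions between different dielectric media: direct simulation of the Donnan equilibrium in the grand canonical ensemble," J. Mol. Liq. (2023).
7. A. P. dos Santos, A. Bakhshandeh, and Y. Levin, "Donnan grand canonical Monte Carlo simulations with fast Ewald summation for calculating individual ionic chemical potentials," arXiv:2611.30961 (2026).
8. A. Bakhshandeh and Y. Levin, "Canonical titration simulations," ChemRxiv (2023).
9. M. S. S. Challa and J. H. Hetherington, Phys. Rev. Lett. **60**, 77 (1988).
10. B. Sadigh *et al.*, Phys. Rev. B **85**, 184203 (2012).
11. E. H. Lieb and J. L. Lebowitz, Adv. Math. **9**, 316 (1972).
12. J. Fröhlich and Y. M. Park, Commun. Math. Phys. **59**, 235 (1978).
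13. D. C. Brydges and P. Federbush, Commun. Math. Phys. **73**, 197 (1980).
14. E. Thoma, "Non-rigidity properties of the Coulomb gas," arXiv:2303.11486 (2023); "A maximum principle for the Coulomb gas: microscopic density bounds, confinement estimates, and high temperature limits," preprint (2025).
15. G. Hummer, L. R. Pratt, and A. E. García, J. Phys. Chem. **100**, 1206 (1996).
16. S. Yi, C. Pan, and Z. Hu, J. Chem. Phys. **147**, 126101 (2017).
17. H.-O. Georgii, Commun. Math. Phys. **48**, 31 (1976); X. X. Nguyen and H. Zessin, Math. Nachr. **88**, 105 (1979).
18. B. Widom, J. Chem. Phys. **39**, 2808 (1963).
19. P. Billingsley, *Convergence of Probability Measures*, 2nd ed. (Wiley, 1999).
20. R. A. Coldwell-Horsfall and A. A. Maradudin, J. Math. Phys. **1**, 395 (1960).
21. L. Onsager, J. Phys. Chem. **43**, 189 (1939).
22. F. P. Kelly, *Reversibility and Stochastic Networks* (Wiley, 1979).
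23. L. Kleinman, Phys. Rev. B **24**, 7412 (1981).
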